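\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Extremal functions for real convex polytopes:\\ a short proof by linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ma`u's theorem that the Siciak-Zaharjuta extremal function of a real convex polytope is the maximum of the extremal functions of its supporting simplices and strips. The same argument produces the extremal ellipses of an arbitrary real convex body.
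\end{abstract}

\section{Introduction}

Let $\calL$ be the class of plurisubharmonic functions $u$ on $\CC^d$ for which $u(z)-\log^+|z|$ is bounded above. The \emph{Siciak-Zaharjuta extremal function} of a set $X\subset\CC^d$ is
\[
V_X(z):=\sup\{u(z)\colon u\in\calL,\ u\leq 0\text{ on }X\}.
\]
Enlarging $X$ can only decrease $V_X$. For compact $X$, the supremum is unchanged if one admits only the functions $\frac{1}{\deg p}\log^+|p|$, with $p$ a polynomial (see \cite[Chapter 5]{klimek}).

Convex subsets of $\RR^d$ are among the few sets whose extremal functions are well understood. Lundin \cite{lundin} treated symmetric convex bodies, and Baran \cite{baran88,baran92} passed from the ball to the simplex by squaring the coordinates. In the barycentric form given by Bos, Ma`u and Waldron \cite{bmw}, Baran's formula for a simplex $S$ reads
\begin{equation}\label{eqn:baran}
V_S(z)=\log h\bigl(|\lambda_0(z)|+\cdots+|\lambda_d(z)|\bigr),\qquad h(t):=t+\sqrt{t^2-1}.
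\end{equation}
For any convex body $K\subset\RR^d$, Burns, Levenberg and Ma`u \cite{blm05} deduced from Lempert's theory that each point outside $K$ lies on a complexified ellipse along which $V_K$ is harmonic off $K$. Ma`u \cite{mau} later proved the following result, which is our subject.

\begin{theorem*}[Theorem \ref{thm:main}]
If $K\subset\RR^d$ is a $d$-dimensional compact convex polytope and $\calS(K)$ is its collection of supporting simplices and strips, then
\[
V_K(z)=\max\{V_S(z)\colon S\in\calS(K)\}\quad\text{for all }z\in\CC^d.
\]
\end{theorem*}

The proof in \cite{mau} starts from \eqref{eqn:baran} and constructs foliations by Hooke and Newton ellipses. It then treats generic polytopes by induction on the number of faces, using the domination principle and invariance of domain, and reaches the general case by approximation.

We work instead at a single point $z$. We write down a family of ellipses whose complexifications pass through $z$, parametrized so that lying in $K$ amounts to a system of \emph{linear} inequalities. Optimizing in this system gives the best ellipse, and the inequalities that become equalities give the simplex or strip. To our knowledge this linearization is new. The only outside facts needed are the maximum principle and the removable singularity theorem for subharmonic functions of one variable, separation of a point from a compact convex set, and Carath\'eodory's theorem. In particular, \eqref{eqn:baran} is not assumed.

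In Section \ref{sec:strips} we solve the optimization problem. The argument is the usual one for linear programming duality. The idea of reading off a simplex or strip from the faces touched by an inscribed ellipse appears in \cite[Section 9]{mau}.

In Section \ref{sec:ellipses} we bound $V_K$ from above. Estimating $V_K$ along a disk with one pole is the easy half of Lempert's disk formula (see \cite{ls}). The use of ellipses as the disks comes from \cite{lundin,baran92,blm05,blm09}.

In Section \ref{sec:polynomials} we bound $V_S$ from below. This bound is one half of \eqref{eqn:baran}. We prove it by applying Baran's square map to the classical spherical harmonics $(e\cdot y)^k$, where $e\cdot e=0$.

Section \ref{sec:polytope} combines the three lemmas to prove the theorem. Section \ref{sec:body}, which is not needed for that proof, recovers the ellipses of \cite{blm05}.

\section{Supporting simplices and strips}\label{sec:strips}

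Until Section \ref{sec:body}, $K$ is a compact convex polytope with nonempty interior in $\RR^d$. Write
\[
K=\{x\in\RR^d\colon l_j(x)\geq 0,\ j=1,\ldots,N\},\qquad l_j(x)=c_j+n_j\cdot x,
\]
with one real affine function $l_j$ for each face of codimension 1. The dot product is extended bilinearly to complex vectors, so $l_j$ is defined on $\CC^d$.

\begin{definition}[cf.\ {\cite[Sections 3 and 4]{mau}}]
For $J\subset\{1,\ldots,N\}$, put
\[
S_J:=\{x\in\RR^d\colon l_j(x)\geq 0\text{ for all }j\in J\}\supset K.
\]
The collection $\calS(K)$ consists of those $S_J$ that are either $d$-dimensional simplices or \emph{strips} over simplices. The latter are sets $\Sigma+W^\perp$, where $W\subset\RR^d$ is a subspace of dimension $1\leq m<d$ and $\Sigma\subset W$ is an $m$-dimensional simplex.
\end{definition}

These sets automatically support $K$, in the sense that no translate $K+v$ lies in the interior of $S_J$. Indeed, the inward normals to the faces of $S_J$ satisfy a linear relation with positive coefficients. So one of them has $n_j\cdot v\leq 0$, and $l_j$ vanishes somewhere on $K$.

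\begin{lemma}\label{lem:dual}
Let $z\in\CC^d$. There are $b\in K$, $C\geq 1$, a set $S_J\in\calS(K)$, and positive multiples $\lambda_j=t_jl_j$ $(j\in J)$ with $\sum_{j\in J}\lambda_j\equiv 1$, such that
\begin{equation}\label{eqn:system}
|l_j(z)|\leq C\,l_j(b)\quad\text{for all }j,
\end{equation}
with equality for $j\in J$. Consequently $C=\sum_{j\in J}|\lambda_j(z)|$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,r)\in K\times[0,\infty)$ satisfying
\[
r|l_j(z)|\leq l_j(x)\quad\text{for all }j.
\]
Some $l_j(z)$ is nonzero, since otherwise $K$ would be a cone with vertex $\Re z$. So these pairs form a compact set, and we may choose one, $(b,\rho)$, with $r$ maximal. Whenever all the inequalities are strict, $r$ can be increased. Since they are strict for $r=0$ and $x$ interior to $K$, we have $\rho>0$.

Let $I$ be the set of indices for which equality holds at $(b,\rho)$. The origin lies in the convex hull of $\{n_j\colon j\in I\}$. If it did not, there would be $v\in\RR^d$ with $n_j\cdot v>0$ for all $j\in I$, and all the inequalities would be strict at $(b+\epsilon v,\rho)$ for small $\epsilon>0$.

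By Carath\'eodory's theorem there are affinely independent vectors $n_j$, $j\in J\subset I$, and numbers $t_j>0$ with $\sum_{j\in J}t_jn_j=0$. The function $\sum_{j\in J}t_jl_j$ is then constant. It is positive in the interior of $K$, so we may scale the $t_j$ to make it equal to 1. With $C:=1/\rho$ we have \eqref{eqn:system}, with equality on $J$. Hence
\[
C=C\sum_{j\in J}\lambda_j(b)=\sum_{j\in J}|\lambda_j(z)|\geq\Bigl|\sum_{j\in J}\lambda_j(z)\Bigr|=1.
\]

It remains to identify $S_J$. Let $|J|=m+1$; here $m\geq 1$ because the normals are nonzero. The affine hull of $\{n_j\colon j\in J\}$ contains $0$, so it is a subspace $W$ of dimension $m$. The affine map $(\lambda_j)_{j\in J}$ is invariant under translation by $W^\perp$ and is injective on $W$. It therefore maps $W$ bijectively onto the hyperplane $\{\sum y_j=1\}\subset\RR^{m+1}$. Thus $S_J=\Sigma+W^\perp$, where $\Sigma\subset W$ is the simplex with barycentric coordinates $\lambda_j$, and $S_J\in\calS(K)$.
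\end{proof}

\begin{remark}\label{rem:C}
If $C=1$ then $z\in K$. For in that case \eqref{eqn:system} gives $n_j\cdot(b-\Re z)\geq 0$ for all $j$, so $b=\Re z$ because $K$ is bounded. Using \eqref{eqn:system} again, $n_j\cdot\Im z=0$ for all $j$, and so $z=b$. Since $C=1$ whenever $z\in S_J$, this also shows that $K$ is the intersection of the members of $\calS(K)$.
\end{remark}

\section{Ellipses and an upper bound}\label{sec:ellipses}

\begin{lemma}\label{lem:upper}
If $z\in\CC^d$, $b\in K$ and $C\geq 1$ satisfy \eqref{eqn:system}, then $V_K(z)\leq\log h(C)$.
\end{lemma}

\begin{proof}
Increasing $C$ preserves \eqref{eqn:system}, and $h$ is continuous, so we may assume $C>1$. Put $R:=h(C)>1$, so that $R+1/R=2C$, and define
\begin{equation}\label{eqn:g}
g(\eta):=\frac{z+2Cb\,\eta+\bar z\,\eta^2}{1+2C\eta+\eta^2},\qquad\eta\in\CC\setminus\{-R,-1/R\}.
\end{equation}
Then $g(0)=z$, and the denominator equals $(1+R\eta)(1+\eta/R)$. For $|\eta|=1$, dividing the numerator and denominator by $2\eta$ gives
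\begin{equation}\label{eqn:circle}
g(\eta)=\frac{Cb+\Re(\bar\eta z)}{C+\Re\eta}\in\RR^d,\qquad
l_j(g(\eta))=\frac{C\,l_j(b)+\Re\bigl(\bar\eta\, l_j(z)\bigr)}{C+\Re\eta}\geq 0.
\end{equation}
So $g$ maps the unit circle into $K$.

Let $u\in\calL$ with $u\leq 0$ on $K$. The function
\[
\varphi(\eta):=u(g(\eta))-\log\left|\frac{R+\eta}{1+R\eta}\right|
\]
is subharmonic, or identically $-\infty$, on $\{|\eta|<R\}\setminus\{-1/R\}$. It is bounded above near $-1/R$, because $g$ has at most a simple pole there and $u\in\calL$. Hence it extends subharmonically across that point. On the unit circle $|R+\eta|=|1+R\eta|$, so $\varphi\leq 0$ there, and the maximum principle gives $\varphi\leq 0$ on the unit disk. Taking the supremum over $u$,
\begin{equation}\label{eqn:disk}
V_K(g(\eta))\leq\log\left|\frac{R+\eta}{1+R\eta}\right|\qquad(|\eta|\leq 1,\ \eta\neq-1/R).
\end{equation}
Now set $\eta=0$.
\end{proof}

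\section{Polynomials and a lower bound}\label{sec:polynomials}

\begin{lemma}\label{lem:lower}
Let $\lambda_0,\ldots,\lambda_m$ be real affine functions with sum $1$, and let $S=\{x\in\RR^d\colon\lambda_j(x)\geq 0\text{ for all }j\}$. Then
\[
V_S(z)\geq\log h\bigl(|\lambda_0(z)|+\cdots+|\lambda_m(z)|\bigr)\quad\text{for all }z\in\CC^d.
\]
\end{lemma}

\begin{proof}
Put $C:=\sum|\lambda_j(z)|$. As $V_S\geq 0$, we may assume $C>1$. Choose $w\in\CC^{m+1}$ with $w_j^2=\lambda_j(z)$, and write $w=\alpha+i\beta$ with $\alpha,\beta$ real. From $\sum w_j^2=1$ and $\sum|w_j|^2=C$ we get
\[
\alpha\cdot\beta=0,\qquad|\alpha|^2=\tfrac12(C+1),\qquad|\beta|^2=\tfrac12(C-1).
\]
Let $e:=\alpha/|\alpha|-i\beta/|\beta|$. Its real and imaginary parts are orthonormal, so $|e\cdot y|\leq 1$ for every real unit vector $y$. On the other hand,
\[
(e\cdot w)^2=(|\alpha|+|\beta|)^2=h(C).
\]

For $k\geq 0$, average $(e\cdot y)^{2k}$ over all changes of sign:
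\[
P_k(y):=\frac{1}{2^{m+1}}\sum_{\pm}(\pm e_0y_0\pm\cdots\pm e_my_m)^{2k}.
\]
This is even in each variable, so it is a polynomial of degree at most $k$ in $y_0^2,\ldots,y_m^2$. Substituting $\lambda_j$ for $y_j^2$ gives a polynomial $p_k$ on $\CC^d$ of degree at most $k$. For $x\in S$, the vector $y=(\sqrt{\lambda_j(x)})_j$ is a real unit vector, so $|p_k(x)|=|P_k(y)|\leq 1$. Therefore $V_S\geq\frac1k\log|p_k|$ for $k\geq 1$.

Finally, $p_k(z)=P_k(w)$ is the average of the $k$-th powers of fixed numbers $\mu_1,\ldots,\mu_M$, one of which is $h(C)$. Thus, for small $|\tau|$,
\[
\sum_{k\geq 0}p_k(z)\tau^k=\frac1M\sum_{\nu=1}^M\frac{1}{1-\mu_\nu\tau}.
\]
The right-hand side has a pole at $1/h(C)$, since terms with the same pole are equal and cannot cancel. The radius of convergence is therefore at most $1/h(C)$, that is, $\limsup_k|p_k(z)|^{1/k}\geq h(C)$.
\end{proof}

\section{The formula for a convex polytope}\label{sec:polytope}

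\begin{theorem}[{\cite[Theorem 12.4]{mau}}]\label{thm:main}
For every $d$-dimensional compact convex polytope $K\subset\RR^d$ and every $z\in\CC^d$,
\[
V_K(z)=\max\{V_S(z)\colon S\in\calS(K)\}.
\]
\end{theorem}

\begin{proof}
Each $S\in\calS(K)$ contains $K$, so $V_S\leq V_K$. Given $z$, take $b$, $C$ and $J$ from Lemma \ref{lem:dual}. By Lemmas \ref{lem:upper} and \ref{lem:lower},
\[
V_K(z)\leq\log h(C)=\log h\Bigl(\sum_{j\in J}|\lambda_j(z)|\Bigr)\leq V_{S_J}(z).\qedhere
\]
\end{proof}

The upper bound was proved for all of $\calL$, while the lower bound used only polynomials. So the proof applies to either definition of the extremal function, without appeal to their equivalence.

All the terms in the last display equal $V_K(z)$, and $\cosh\log h(C)=C$. Lemmas \ref{lem:upper} and \ref{lem:lower} therefore give two explicit formulas. Below, $\lambda_j^S$ denotes the barycentric coordinates of $S$, or of its cross-section if $S$ is a strip.

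\begin{corollary}
For all $z\in\CC^d$,
\begin{align*}
\cosh V_K(z)&=\max_{S\in\calS(K)}\sum_j|\lambda_j^S(z)|\\
&=\min\bigl\{C\geq 1\colon\text{\eqref{eqn:system} holds for some }b\in K\bigr\}.
\end{align*}
\end{corollary}

When $K$ is a simplex, the first formula is \eqref{eqn:baran}. The second is a linear program in the $d+1$ unknowns $(C,Cb)$, so $V_K(z)$ can be computed without listing $\calS(K)$.

\begin{example*}
Take the trapezium of \cite[Section 11]{mau}, given by
\[
l_1=x_1,\quad l_2=x_2,\quad l_3=1-x_2,\quad l_4=3-3x_1-x_2.
\]
At $z=(i,i)$ the numbers $|l_j(z)|$ are $1,1,\sqrt2,5$. For $b=(\frac13,\frac13)$ and $C=3$ the numbers $C\,l_j(b)$ are $1,1,2,5$. So \eqref{eqn:system} holds, with equality on $J=\{1,2,4\}$. Since $l_1+\frac13l_2+\frac13l_4\equiv 1$, the triangle $S_J$ attains the maximum, and $V_K(i,i)=\log h(3)=\log(3+2\sqrt2)$.
\end{example*}

\section{Extremal ellipses for a real convex body}\label{sec:body}

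Now let $K\subset\RR^d$ be any compact convex set with nonempty interior. In place of $l_1,\ldots,l_N$ we use the functions
\[
l_n(x):=n\cdot x-\min_{y\in K}n\cdot y,\qquad n\in\RR^d,\ |n|=1,
\]
and we form $S_J$ and $\calS(K)$ from finite sets $J$ of unit vectors.

Lemma \ref{lem:dual}, Remark \ref{rem:C} and Lemma \ref{lem:upper} remain valid. Finiteness of the family was used only in the perturbation argument of Lemma \ref{lem:dual}, and compactness of the sphere replaces it as follows. If all the inequalities are strict, they are uniformly so, and $r$ can be increased. The set $I$ is compact, hence so is its convex hull, and $v$ exists as before. The continuous function $l_n(b)-\rho|l_n(z)|$ has a positive minimum on the compact set $\{|n|=1,\ n\cdot v\leq 0\}$, which misses $I$. So all the inequalities are again strict at $(b+\epsilon v,\rho)$ for small $\epsilon>0$.

\begin{theorem}[{\cite{blm05}; see also \cite[Theorem 12.1]{mau}}]
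For each $z\in\CC^d\setminus K$ there is a map $f(\zeta)=a+c\zeta+\bar c/\zeta$, with $a\in\RR^d$ and $c\in\CC^d\setminus\{0\}$, such that:
\begin{itemize}
\item[(i)] $z=f(R)$ for some $R>1$;
\item[(ii)] $V_K(f(\zeta))=\log|\zeta|$ whenever $|\zeta|\geq 1$;
\item[(iii)] the ellipse or segment $E=\{f(\zeta)\colon|\zeta|=1\}$ lies in $K$, and no translate of $E$ lies in the interior of $K$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $b$, $C$ and $\lambda_j$ $(j\in J)$ from Lemma \ref{lem:dual}. By Remark \ref{rem:C}, $C>1$. With $R=h(C)$ and $g$ as in \eqref{eqn:g}, set
\[
f(\zeta):=g\left(\frac{R-\zeta}{R\zeta-1}\right).
\]
The substitution preserves the unit circle, maps its exterior to the unit disk, and sends $R,\infty,0$ to $0,-1/R,-R$. So $f$ is rational, its only possible poles are simple ones at $0$ and $\infty$, and it is real on the unit circle. It therefore has the stated form. Also $f(R)=z$ and $E\subset K$, which forces $c\neq 0$. Inequality \eqref{eqn:disk} becomes $V_K(f(\zeta))\leq\log|\zeta|$ for $|\zeta|\geq 1$.

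For $j\in J$ equality holds in \eqref{eqn:system}, so by \eqref{eqn:circle} the minimum of $\lambda_j$ on $E$ is $0$. Since $\sum\lambda_j$ is constant, any translation fails to increase at least one $\lambda_j$. This proves (iii).

Having minimum $0$ on the unit circle, $\lambda_j\circ f$ is of the form
\[
2|\sigma_j|^2+\sigma_j^2\zeta+\bar\sigma_j^2/\zeta=(\sigma_j\zeta+\bar\sigma_j)^2/\zeta,\qquad\sigma_j\in\CC.
\]
(These are the Newton ellipses of \cite[Section 8]{mau}.) From $\sum\lambda_j\equiv 1$ we get $\sum\sigma_j^2=0$ and $\sum|\sigma_j|^2=\frac12$. Hence
\[
\sum_{j\in J}|\lambda_j(f(\zeta))|=\frac{1}{|\zeta|}\sum_{j\in J}|\sigma_j\zeta+\bar\sigma_j|^2=\frac12\left(|\zeta|+\frac{1}{|\zeta|}\right).
\]
Lemma \ref{lem:lower} now gives $V_K(f(\zeta))\geq V_{S_J}(f(\zeta))\geq\log|\zeta|$ for $|\zeta|\geq 1$, and (ii) follows.
\end{proof}

\end{document}
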